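\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Apsi}{A_{\psi_n}}
\newcommand{\En}{\mathcal E_n}
\newcommand{\Ent}{\operatorname{Ent}_{\pi}}

\title[A short proof of the log-Sobolev inequality on cyclic groups]
{A short proof of the sharp log-Sobolev inequality on finite cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider on $\mathbb Z_n$ the uniform probability measure $\pi$ and the
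Fourier multiplier $A_{\psi_n}$ with symbol $\psi_n(k)=\min(k,n-k)$. Yao and,
independently, Xie and Zhang showed that for $n\ge4$
\[
  \operatorname{Ent}_{\pi}(|f|^2)\le 2\pi(\bar fA_{\psi_n}f),
  \qquad f:\mathbb Z_n\to\mathbb C,
\]
and that the constant is optimal. We give a short, self-contained proof. As in
the work of Xie and Zhang, the cubic majorant of Frank and Ivanisvili reduces
the problem to a third-moment estimate. We obtain that estimate, for odd and
even $n$ at once, from one application of the Cauchy--Schwarz inequality. The
reason is that the triples of positive integers with sum $n$ are covered by
the three cyclic rotations of a single rectangle.
\end{abstract}

\maketitle

\section{Introduction}

The characters $\chi_k(x)=e^{2\pi\mathrm i kx/n}$ of the cyclic group $\ZZ_n$
diagonalize two much-studied Laplacians. One belongs to the simple random walk
and has eigenvalues $1-\cos(2\pi k/n)$. The other, which is the subject of this
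note, is the word-length Laplacian
\[
  \Apsi\chi_k=\psi_n(k)\chi_k,
  \qquad \psi_n(k):=\min(k,n-k),\qquad 0\le k\le n-1.
\]
Write $\pi(f)=\frac1n\sum_x f(x)$ for the uniform average and
$\wh f(k)=\pi(f\overline{\chi_k})$ for the Fourier coefficients. The energy of
$f:\ZZ_n\to\CC$ and the entropy of $g:\ZZ_n\to[0,\infty)$ are
\[
  \En(f):=\pi(\bar f\Apsi f)=\sum_{k=1}^{n-1}\psi_n(k)|\wh f(k)|^2,
  \qquad
  \Ent(g):=\pi(g\log g)-\pi(g)\log\pi(g),
\]
where $0\log0=0$.

For the simple random walk, the search for the best log-Sobolev constant began
with Diaconis and Saloff-Coste \cite{DS96}. Chen and Sheu \cite{CS03} found it
for even $n$, and Frank and Ivanisvili \cite{FI26} for all $n\ge4$.

For $\Apsi$, the question was first studied as a hypercontractivity problem
for $e^{-t\Apsi}$, which is equivalent by Gross's theorem \cite{Gro75}.
Beckner, Janson and Jerison \cite{BJJ83} solved the case $n=4$. Further partial
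results are due to Andersson \cite{And02}, to Junge, Palazuelos, Parcet and
Perrin \cite{JPPP17}, and to Yao \cite{Yao25}. The full answer was found by Yao
\cite{Yao26} and, independently, by Xie and Zhang \cite{XZ26}.

\subsection{The sharp inequality for the word-length Laplacian}

Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[\cite{Yao26,XZ26}]\label{thm:main}
Let $n\ge4$. Then all $f:\ZZ_n\to\CC$ satisfy
\[
  \Ent(|f|^2)\le2\En(f),
\]
and $2$ cannot be replaced by a smaller constant, even for positive $f$.
\end{theorem}

Yao's proof passes through the Lagrange equations to a polynomial inequality,
which is verified separately for even $n$, for $n=5$, and for odd $n\ge7$. His
later extension to crossed products \cite{Yao26a} combines a semigroup
interpolation with an estimate for $\pi(u^2\Apsi u)$.

The proof closest to ours is that of Xie and Zhang. For real $u$ with
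$\pi(u)=0$, define $S,Q\ge0$ by
\begin{equation}\label{eq:SQ}
  S^2=\pi(u^2),\qquad
  Q^2=\En(u)-S^2=\sum_{k=1}^{n-1}(\psi_n(k)-1)|\wh u(k)|^2.
\end{equation}
Using the cubic majorant of \cite{FI26}, they reduce Theorem~\ref{thm:main} to
\begin{equation}\label{eq:third}
  |\pi(u^3)|\le3S^2Q.
\end{equation}
Most of their proof is devoted to \eqref{eq:third}. They treat odd and even $n$
separately. In each case they sort the frequency triples into two families,
apply Cauchy--Schwarz three times in succession, and estimate one exceptional
term on its own. Chen, Lam and Lu \cite{CLL26} refined this bookkeeping to
lower the constant in \eqref{eq:third} for $n\ge6$, with separate arguments
for $n=6,8,10$.

We keep the reduction and replace the whole case analysis by the inequality
\[
  |\pi(u^3)|\le6\sum_{0<i<\lfloor n/2\rfloor}\ \sum_{0<j<\lceil n/2\rceil}
  |\wh u(i)\wh u(j)|\,|\wh u(i+j)|.
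\]
On this rectangle the first factor has $\ell^2$-norm at most $S^2/2$ and the
second at most $Q$, which gives \eqref{eq:third}. The idea of reading $Q$ as the
Hilbert--Schmidt norm of a Hankel matrix appears in the work of Xie and Zhang
on free groups \cite{XZ26a}. What is new here is the choice of rectangle, and
the observation that it accounts for all frequency triples on $\ZZ_n$,
including those that wrap around (Lemma~\ref{lem:rectangle}). No result from
the papers above is assumed in what follows.

\section{The cubic reduction}

This section is a condensed form of an argument from \cite{FI26,XZ26}. It is
valid for bounded functions on any probability space.

\begin{proposition}\label{prop:entropy}
Let $f\ge0$ and $\pi(f^2)=1$. Put $u=f-\pi(f)$ and $S^2=\pi(u^2)$. Then
\[
  \Ent(f^2)\le2S^2-\frac12S^4+\frac23\pi(u^3).
\]
\end{proposition}

\begin{proof}
The fourth derivative of $2t^2\log t$ is $-4/t^2<0$, so this function lies
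below its cubic Taylor polynomial at $t=1$. This is the majorant of Frank and
Ivanisvili:
\begin{equation}\label{eq:majorant}
  2t^2\log t\le\frac23t^3+t^2-2t+\frac13,\qquad t\ge0.
\end{equation}
Let $a=\pi(f)=\sqrt{1-S^2}$, so that $\pi(f^3)=a^3+3a(1-a^2)+\pi(u^3)$.
Substituting $t=f$ in \eqref{eq:majorant} and averaging, we get
\[
  \Ent(f^2)\le\frac43(1-a^3)+\frac23\pi(u^3).
\]
Finally,
\[
  \frac43(1-a^3)=\int_0^{S^2}2\sqrt{1-s}\,ds
  \le\int_0^{S^2}(2-s)\,ds=2S^2-\frac12S^4.\qedhere
\]
\end{proof}

\section{The third-moment estimate for cyclic groups of either parity}

Let $n\ge4$ and $m=\lfloor n/2\rfloor$. In this section indices are integers,
not residues. Define
\[
  R=\{(i,j)\in\ZZ^2:\ 0<i<m,\ \ 0<j<n-m\}.
\]
Both coordinates of a point of $R$ lie strictly between $0$ and $n/2$.

\begin{lemma}[Rectangle lemma]\label{lem:rectangle}
\leavevmode
\begin{enumerate}
\item[(a)] If $i,j,k\ge1$ and $i+j+k=n$, then $R$ contains at least one of
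$(i,j)$, $(j,k)$, $(k,i)$.
\item[(b)] For $1\le k\le n-1$, at most $\psi_n(k)-1$ points $(i,j)\in R$
satisfy $i+j=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $3m\ge2m+2>n$, one of the three numbers is less than $m$. After a
cyclic rotation we may assume $i<m$. If $j<n-m$, then $(i,j)\in R$. Otherwise
$k+i\le m\le n-m$, and so $(k,i)\in R$.

(b) The equation $i+j=k$ has $k-1$ solutions in positive integers. On $R$ it
can also be written as $(m-i)+(n-m-j)=n-k$, again with positive summands, so
it has at most $n-k-1$ solutions there.
\end{proof}

\begin{proposition}[Third-moment estimate]\label{prop:third}
If $u:\ZZ_n\to\RR$ has mean zero and $S,Q$ are as in \eqref{eq:SQ}, then
$|\pi(u^3)|\le3S^2Q$.
\end{proposition}

\begin{proof}
Put $b_k=|\wh u(k)|$. Since $u$ is real, $b_{n-k}=b_k$. By orthogonality,
$\pi(u^3)$ is the sum of $\wh u(i)\wh u(j)\wh u(k)$ over all
$1\le i,j,k\le n-1$ with $i+j+k=n$ or $i+j+k=2n$. The map
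$(i,j,k)\mapsto(n-i,n-j,n-k)$ exchanges the two possibilities. Therefore
\[
  |\pi(u^3)|
  \le2\sum_{\substack{i,j,k\ge1\\ i+j+k=n}}b_ib_jb_k
  \le6\sum_{(i,j)\in R}b_ib_jb_{i+j},
\]
where the second step uses Lemma~\ref{lem:rectangle}(a), the symmetry of the
summand, and $b_{n-i-j}=b_{i+j}$. By Parseval's identity and
Lemma~\ref{lem:rectangle}(b), respectively,
\[
  \sum_{(i,j)\in R}b_i^2b_j^2
  \le\Bigl(\sum_{0<i<n/2}b_i^2\Bigr)^2\le\frac{S^4}4,
  \qquad
  \sum_{(i,j)\in R}b_{i+j}^2
  \le\sum_{k=1}^{n-1}(\psi_n(k)-1)b_k^2=Q^2.
\]
Cauchy--Schwarz now gives $|\pi(u^3)|\le6\cdot\frac12S^2\cdot Q$.
\end{proof}

\section{Proof of the log-Sobolev inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $f\ge0$. By homogeneity we may assume $\pi(f^2)=1$. With
$u=f-\pi(f)$, Propositions~\ref{prop:entropy} and~\ref{prop:third} give
\[
  \Ent(f^2)\le2S^2-\frac12S^4+2S^2Q
  =2(S^2+Q^2)-\frac12(S^2-2Q)^2\le2\En(u)=2\En(f).
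\]

The two remaining points are standard. For optimality, take
$f=1+\varepsilon v$ with $v=\operatorname{Re}\chi_1$ and let
$\varepsilon\downarrow0$. Then $\En(f)=\varepsilon^2\pi(v^2)$, while
$\Ent(f^2)=2\varepsilon^2\pi(v^2)+O(\varepsilon^3)$.

For complex $f$, it suffices to check the Markov property
$\En(|f|)\le\En(f)$ (compare \cite{JPPP17,XZ26}). Let
$I=\{1,\dots,m\}\subset\ZZ_n$ and $D=\sum_{j\in I}\chi_j$. Then
$\pi(|D|^2\chi_k)=|I\cap(I+k)|=m-\psi_n(k)$, and hence
$\psi_n(k)=\frac12\pi(|D|^2|\chi_k-1|^2)$. By Parseval's identity,
\[
  \En(f)=\frac1{2n^2}\sum_{x,r\in\ZZ_n}|D(r)|^2\,|f(x+r)-f(x)|^2,
\]
and no term increases when $f$ is replaced by $|f|$.
\end{proof}

\begin{remark}
The shape of $R$ explains why the exceptional terms of \cite{XZ26} need no
attention. For $n=2m$, the self-conjugate frequency $m$ occurs only as a sum
$i+j$. For $n=2m+1$, the full square $\{1,\dots,m\}^2$ would contain $(m,m)$,
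whose sum $n-1$ has weight zero in $Q^2$. The rectangle is one row shorter,
and it still catches the triple $(1,m,m)$ through the point $(1,m)$.

The hypothesis $n\ge4$ enters only through $3m>n$. For $n=3$ the triple
$(1,1,1)$ is left uncovered, and the inequality with constant $2$ is indeed
false \cite{DS96}.
\end{remark}

\begin{remark}
The quartic stability estimate of Xie and Zhang on $\ZZ_n$ also follows, by
their device of retaining the Taylor remainder in \eqref{eq:majorant}. For
$t>0$ that remainder is $(t-1)^4/(6\xi^2)$ with $\xi$ between $1$ and $t$, so
that $\xi^2\le1+t^2$. Thus, for $f\ge0$ with $\pi(f^2)=1$, the proof above and
Cauchy--Schwarz yield
\[
  2\En(f)-\Ent(f^2)
  \ge\frac16\,\pi\!\left(\frac{(f-1)^4}{1+f^2}\right)
  \ge\frac1{12}\|f-1\|_{L^2(\pi)}^4.
\]
The best constant valid for all $n\ge4$ is $1/3$; see \cite{CLL26}.
\end{remark}

\end{document}
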